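# A one-formula Hamiltonian plug

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginzburg proved that, in a symplectic manifold of dimension at least six, a compact hypersurface with finitely many closed characteristics can be deformed by a $C^0$-small smooth isotopy into one with none. We give a short proof. The plug is the zero level of one explicit function,
$$H=y-a(z,t)\,\varphi\big(y-t\,h(z)\big),$$
where $h$ is a quadratic polynomial and $a,\varphi$ are cut-off functions. The only result of symplectic geometry that we quote is Darboux's theorem.

## 1. The theorem and its earlier proofs

Smooth means $C^\infty$. A *characteristic* of a hypersurface $Q$ in a symplectic manifold $(V,\sigma)$ is a leaf of the line field $\ker(\sigma|_Q)$. If $Q$ is a regular level of a function $H$, its characteristics are the orbits on $Q$ of the vector field $X_H$ defined by $\sigma(X_H,\cdot)=dH$.

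**Theorem** (Ginzburg [5]). *Let $i\colon Q\hookrightarrow V$ be a smooth compact hypersurface without boundary in a symplectic manifold $(V,\sigma)$ of dimension $2n\ge 6$. Suppose that $Q$ has only finitely many closed characteristics. Then there is a smooth embedding $i'\colon Q\to V$, isotopic and arbitrarily $C^0$-close to $i$, whose image has no closed characteristics. It can be chosen equal to $i$ outside arbitrarily small balls, one centred on each closed characteristic.*

### Earlier proofs

The known proofs follow Wilson's scheme [11]. A small piece of $Q$ is replaced by a *plug*. The plug contains no closed orbit and traps at least one entering orbit. Every orbit that crosses it leaves at the point where it would have left before. The work lies in realizing such a plug as a hypersurface in standard symplectic space.

* **Ginzburg [4] and Herman [7]** treated $2n\ge8$. For $2n=6$, Herman obtained hypersurfaces of class $C^{3-\varepsilon}$.
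* **Ginzburg [5]** settled the smooth case for $2n=6$. His proof uses the plug of [4], the horocycle flow, a Lagrangian immersion of a hyperbolic surface, and a refinement of Gromov's symplectic embedding theorem.
* **Kerman [8]** replaced the horocycle flow by the geodesic flow of a flat torus. He builds a two-form on $\mathbb T^3\times[-\varepsilon,\varepsilon]\times[-1,1]$, computes its rank and analyses its kernel. He then embeds it in $\mathbb R^6$ in two stages, using Weinstein's extension theorem and the Lagrangian neighbourhood theorem. The details are written for $n=3$.
* **Geiges, Röttgen and Zehmisch [3]** start from the trap for Reeb orbits constructed in their earlier paper [2]. They realize it as a graph in a symplectization, and attach its mirror image by means of the neighbourhood theorem for hypersurfaces.

The last two are the simplest earlier proofs that I know of. In dimension four, which is not considered here, Ginzburg and Gürel [6] constructed an example of class $C^2$.

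### What is new

The new ingredient is formula (1) below. It defines the whole plug by an implicit equation, for all $n\ge3$ at once, directly in Darboux coordinates in which $Q$ is a hyperplane. This removes the main steps of the earlier proofs.

1. No two-form is constructed. There is therefore no rank computation, no embedding problem and no appeal to a neighbourhood theorem.
2. No contact geometry and no previously constructed trap is needed. Trapping and aperiodicity are read off from two first-derivative computations, (2) and (3).
3. No half-plugs are glued. The ends match because $H$ is odd under a linear symplectic involution.

The required isotopy comes from linear interpolation between $y$ and $H$. Sections 2 and 3 contain the entire proof. Section 4 deduces the companion results of [5].

Several ideas are borrowed. The plug scheme, the irrational torus as a trap, and the use of a mirror symmetry are Wilson's. Tori serve as Hamiltonian traps in [3, 7, 8], and parity conditions produce matched ends in [4, 8]. Sevryuk [10] gave explicit Hamiltonians for which one coordinate increases everywhere except on an invariant torus; his examples are not plugs. The isotopy is obtained by Moser's path method [9].

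## 2. The plug

Let $n\ge3$. On $\mathbb R^{2n}$ use coordinates $(z,t,y)$, where $z=(z_1,\dots,z_{n-1})$ and $z_j=(u_j,v_j)\in\mathbb R^2$, and the symplectic form
$$\omega=\sum_j du_j\wedge dv_j+dt\wedge dy .$$
Hamilton's equations include $\dot t=\partial H/\partial y$. In particular $X_y=\partial_t$, so the characteristics of the hyperplane $\{y=0\}$ are the lines parallel to the $t$-axis.

Put
$$T=\{z:\ |z_1|=\dots=|z_{n-1}|=1\},\qquad h(z)=(|z_1|^2-1)+\sqrt2\,(|z_2|^2-1).$$
The function $h$ vanishes on $T$. Its Hamiltonian flow rotates $z_1$ and $z_2$ with angular speeds $2$ and $2\sqrt2$, and fixes the other coordinates. Hence $X_h$ is tangent to $T$ and has neither zeros nor periodic orbits on $T$. This is the only use of the hypothesis $n\ge3$.

Let $\beta(x)=e^{x/(x-1)}$ for $x<1$, and $\beta(x)=0$ for $x\ge1$. This function is smooth and non-increasing, $\beta(0)=1$, and $\beta(x)<1$ for $x>0$. Put
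$$a(z,t)=\beta\Big((t^2-1)^2+\sum_j(|z_j|^2-1)^2\Big),\qquad \varphi(w)=w\,\beta(w^2).$$
These functions have the following properties.

* $a$ is even in $t$, vanishes at $t=0$, and satisfies $0\le a\le1$. It equals $1$ exactly on $T\times\{\pm1\}$.
* $\varphi$ is odd, $\varphi'(0)=1$, and $\varphi'(w)\le\beta(w^2)<1$ for $w\ne0$.

Define
$$\boxed{\,H(z,t,y)=y-a(z,t)\,\varphi\big(y-t\,h(z)\big)\,}\qquad\text{and}\qquad S=\{H=0\}.\tag{1}$$
Wherever $H\ne y$, we have $t^2<2$, $|z_j|^2<2$ for all $j$, and $|y|<1+|th|<3+\sqrt2$. So $H-y$ has compact support in the interior of the box
$$B=\{|z_j|\le2\text{ for all }j,\ \ |t|\le2,\ \ |y|\le5\}.$$

**Lemma.**

1. *$H$ has no critical points, and $X_H$ has no periodic orbits.*
2. *If an orbit of $X_H$ passes through both $(z,-2,0)$ and $(z',2,0)$, then $z\notin T$ and $z'=z$.*
3. *There is a smooth isotopy $\psi_s$ of $\mathbb R^{2n}$, $s\in[0,1]$, compactly supported in the interior of $B$, with $\psi_0=\mathrm{id}$ and $\psi_1(\{y=0\})=S$.*

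*Proof.* We begin with two computations. First,
$$\dot t=\frac{\partial H}{\partial y}=1-a\,\varphi'(y-th)\ \ge\ 0.\tag{2}$$
Equality holds exactly when $a=1$ and $y=th$, that is, on the two tori $T_\pm=T\times\{\pm1\}\times\{0\}$.

Second, at points of the cylinder $L=T\times\mathbb R\times\{0\}$ we have $y=h=0$. Since $\varphi(0)=0$ and $\varphi'(0)=1$, at these points $dH=dy-a\,(dy-t\,dh)$. Therefore
$$X_H=(1-a)\,\partial_t+a\,t\,X_h\qquad\text{along }L.\tag{3}$$
So $X_H$ is tangent to $L$ and equals $\pm X_h$ on $T_\pm$. In particular, $L$, $T_+$ and $T_-$ are invariant under the flow.

*Part 1.* By (2), a constant or periodic orbit has $\dot t\equiv0$, so it lies in $T_+$ or $T_-$. There $X_H=\pm X_h$, which has no such orbit.

*Part 2.* Call the orbit $\gamma$. If $z\in T$, then $\gamma$ lies in $L$. When it reaches $t=-1$ it meets the invariant torus $T_-$, so it lies entirely in $T_-$. This is absurd, so $z\notin T$.

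The linear map $\rho(z,t,y)=(z,-t,-y)$ preserves $\omega$. Since $a$ is even in $t$ and $\varphi$ is odd, $H\circ\rho=-H$. Thus $\tau\mapsto\rho(\gamma(-\tau))$ is also an orbit of $X_H$.

Choose the origin of time so that $\gamma(0)$ lies in $\{t=0\}$. There $H=y$, and $H$ vanishes along $\gamma$, so $\rho$ fixes $\gamma(0)$. By uniqueness of solutions, $\rho(\gamma(-\tau))=\gamma(\tau)$. Hence $\gamma$ passes through $\rho(z,-2,0)=(z,2,0)$. It meets $\{t=2\}$ only once, because $\dot t\ge0$ everywhere and $\dot t=1$ there. So $z'=z$.

*Part 3.* The functions $H_s=(1-s)y+sH$, $s\in[0,1]$, have no critical points. For $s<1$ this holds because $\partial H_s/\partial y\ge1-s$ by (2), and for $s=1$ it is Part 1. Using the Euclidean gradient, put
$$W_s=(y-H)\,\frac{\nabla H_s}{|\nabla H_s|^2}.$$
This time-dependent vector field is smooth and is supported in $\operatorname{supp}(H-y)$. Its flow $\psi_s$ satisfies
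$$\frac{d}{ds}(H_s\circ\psi_s)=\big(H-y+dH_s(W_s)\big)\circ\psi_s=0 .$$
Hence $H\circ\psi_1=y$, and so $\psi_1(\{y=0\})=S$. ∎

## 3. Proof of the Theorem

We use Darboux's theorem in the form proved in [1, §43]:

> If $y$ is a smooth function near a point $p$ of a symplectic manifold $(V,\sigma)$, with $y(p)=0$ and $dy(p)\ne0$, then $y$ can be completed to local coordinates $(z,t,y)$, centred at $p$, in which $\sigma=\omega$.

**Inserting the plugs.** Choose points $p_1,\dots,p_N$, one on each closed characteristic of $Q$. Around them choose disjoint balls of diameter less than a given $\varepsilon>0$, in any fixed Riemannian metric on $V$. Applying Darboux's theorem to a local defining function of $Q$, we get a chart around $p_k$, inside the $k$-th ball, in which $Q=\{y=0\}$.

Multiply all coordinates by a large constant. Then $\sigma$ becomes a constant multiple of $\omega$, which has the same characteristics as $\omega$ on every hypersurface. After this dilation and a translation in $z$, we may assume that each chart contains the box $B$, and that $p_k=(z_*,0,0)$ with $z_*\in T$.

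Let $\Psi_s$ be the isotopy of $V$ that equals $\psi_s$ in each of the $N$ boxes and is the identity elsewhere. Put $i'=\Psi_1\circ i$. This is a smooth embedding, isotopic to $i$, equal to $i$ outside the balls, and $\varepsilon$-close to $i$. Its image $Q'$ agrees with $S$ in each box. It agrees with $Q$ outside the boxes and near their boundaries.

**There is no closed characteristic.** Suppose that $\gamma$ is a closed characteristic of $Q'$. By Part 1 of the Lemma, $\gamma$ is not contained in a box. Near $\partial B$ we have $S=\{y=0\}$ and $X_H=\partial_t$. So each component of the intersection of $\gamma$ with the interior of a box is an orbit segment of $X_H$ running from a point $(z,-2,0)$ to a point $(z',2,0)$. There are finitely many such arcs, since each has length at least $4$ in its chart. By Part 2, each has $z'=z\notin T$.

Replace each arc by the straight segment $\{z\}\times(-2,2)\times\{0\}$. This segment lies on a characteristic of $Q$, coincides with the arc near both ends, and misses $p_k$ because $z\notin T$. The resulting curve is a closed characteristic of $Q$ that contains none of the points $p_1,\dots,p_N$. This contradicts the choice of these points. ∎

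## 4. The companion results

**Corollary 1** ([5]). *For $2n\ge6$ there is a smooth proper function $F\colon\mathbb R^{2n}\to\mathbb R$ whose level $\{F=1\}$ is regular, is diffeomorphic to $S^{2n-1}$, and carries no periodic orbit of $X_F$. It can be chosen $C^0$-close, and isotopic with compact support, to a positive definite quadratic form.*

*Proof.* On $\mathbb R^{2n}=(\mathbb R^2)^n$ take $q=\sum_{j=1}^n\lambda_j|z_j|^2$, where the $\lambda_j>0$ have pairwise irrational ratios. The closed characteristics of the ellipsoid $\{q=1\}$ are its $n$ coordinate circles. Let $\Psi_s$ be the isotopy of Section 3 for this ellipsoid, and put $F=q\circ\Psi_1^{-1}$. The functions $q\circ\Psi_s^{-1}$ join $q$ to $F$ and equal $q$ outside $n$ small balls. They tend uniformly to $q$ as $\varepsilon\to0$. ∎

**Corollary 2** ([5]). *Let $Q$ be a closed manifold of dimension $2n-1\ge5$. Let $\eta$ be a closed two-form on $Q$ of rank $2n-2$ whose kernel has finitely many closed leaves. Then $\eta$ is homotopic, through closed two-forms of rank $2n-2$ in its cohomology class, to a form whose kernel has no closed leaves.*

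*Proof.* Let $e(z,t)=(z,t,0)$. Since $\eta$ is closed, in a flow box for $\ker\eta$ it is the pull-back of a symplectic form on a transversal. Darboux's theorem on the transversal gives coordinates $(z,t)$ in which $\eta=e^*\omega$.

Take disjoint charts of this kind, one around a point of each closed leaf, and dilate and translate them as in Section 3. In each chart, $\eta=c\,e^*\omega$ for a constant $c>0$. Set $\eta_s=c\,(\psi_s\circ e)^*\omega$ in the charts, and $\eta_s=\eta$ elsewhere.

These forms are closed and have rank $2n-2$, because $\psi_s\circ e$ is an embedding of a hypersurface. If $\omega=d\lambda$, then in each chart $\eta_s-\eta$ is the differential of the compactly supported form $c\,e^*(\psi_s^*\lambda-\lambda)$. So the cohomology class is constant.

Finally, in each chart $\psi_1\circ e$ carries the leaves of $\ker\eta_1$ to characteristics of $S$, and it equals $e$ near the boundary of the box. The replacement argument of Section 3 therefore shows that $\ker\eta_1$ has no closed leaf. ∎

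## References

1. V. I. Arnold, *Mathematical Methods of Classical Mechanics*, Graduate Texts in Math. 60, Springer, 1978.
2. H. Geiges, N. Röttgen, K. Zehmisch, Trapped Reeb orbits do not imply periodic ones, *Invent. Math.* 198 (2014), 211–217; arXiv:1309.4982.
3. H. Geiges, N. Röttgen, K. Zehmisch, From a Reeb orbit trap to a Hamiltonian plug, *Arch. Math.* 107 (2016), 397–404; arXiv:1512.04382.
4. V. L. Ginzburg, An embedding $S^{2n-1}\to\mathbb R^{2n}$, $2n-1\ge7$, whose Hamiltonian flow has no periodic trajectories, *Internat. Math. Res. Notices* 1995, no. 2, 83–97.
5. V. L. Ginzburg, A smooth counterexample to the Hamiltonian Seifert conjecture in $\mathbb R^6$, *Internat. Math. Res. Notices* 1997, no. 13, 641–650; arXiv:dg-ga/9703006.
6. V. L. Ginzburg, B. Z. Gürel, A $C^2$-smooth counterexample to the Hamiltonian Seifert conjecture in $\mathbb R^4$, *Ann. of Math.* 158 (2003), 953–976; arXiv:math/0110047.
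7. M. R. Herman, Examples of compact hypersurfaces in $\mathbb R^{2p}$, $2p\ge6$, with no periodic orbits, in *Hamiltonian Systems with Three or More Degrees of Freedom* (C. Simó, ed.), NATO ASI Ser. C 533, Kluwer, 1999.
8. E. Kerman, New smooth counterexamples to the Hamiltonian Seifert conjecture, *J. Symplectic Geom.* 1 (2002), 253–268; arXiv:math/0101185.
9. J. Moser, On the volume elements on a manifold, *Trans. Amer. Math. Soc.* 120 (1965), 286–294.
10. M. B. Sevryuk, Integrable Hamiltonian systems with a periodic orbit or invariant torus unique in the whole phase space, *Arnold Math. J.* 4 (2018), 415–422; arXiv:1808.03596.
11. F. W. Wilson, On the minimal sets of non-singular vector fields, *Ann. of Math.* 84 (1966), 529–536.
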